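\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Fluctuations of the continuous space TASEP\\ in an arbitrary landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic distribution of the height function of the continuous space TASEP of Knizel, Petrov, and Saenz for every speed function and every set of roadblocks, which may depend on the large parameter in any way. Uniformly over all landscapes, the height is distributed like the minimum of two independent random variables. The law of the first is a Fredholm determinant with an exponent of L\'evy--Khintchine type. It includes the known Tracy--Widom, Baik--Ben Arous--P\'ech\'e, Gaussian, and traffic jam laws. The second is Poissonian and describes the random nucleation of traffic jams.

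It follows that the limit laws of the model are exactly the distributions with a log-concave survival function. For a fixed landscape there is a fourth phase, with Weibull fluctuations, and every fluctuation exponent in $[\frac13,1)$ occurs. We also describe the front of a traffic jam at and after its formation, on all scales.
\end{abstract}

\section{Introduction}

\subsection{Continuous space TASEP}

This paper has two aims:
\begin{itemize}
\item to prove a fluctuation theorem for the continuous space TASEP that places no condition on the landscape;
\item to describe the fluctuations caused by the random nucleation of traffic jams, which the steepest descent method does not see.
\end{itemize}

The model was introduced in \cite{KPS}. A \emph{landscape} consists of a number $L>0$, a piecewise continuous speed function $\xi$ on $\mathbb R_{\ge0}$ bounded away from $0$ and $\infty$, and a locally finite set of roadblocks $b>0$ with parameters $p(b)\in(0,1)$. Initially there are infinitely many particles at $0$ and none elsewhere. Every occupied site $x$ releases one particle at rate $\xi(x)$. This particle travels to the right by an exponential distance with mean $1/L$, with two exceptions. It stops at the first occupied site that it meets, and it stops at each roadblock $b$ that it reaches with probability $1-p(b)$. The height function $\mathcal H(t,\chi)$ is the number of particles in $[\chi,\infty)$ at time $t$.

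The one-point form of the main asymptotic result of \cite{KPS} is as follows.

\begin{theorem}[{\cite[Theorem 4.6]{KPS}}]\label{thm:KPS}
Fix $\xi$, the roadblocks, and $\theta,\chi>0$. Let $W$ be the essential infimum of $\xi$ on $(0,\chi)$, and let $W'$ be the minimum of $\xi(0)$ and of $\xi(b)$ over roadblocks $b<\chi$. Suppose that
\begin{equation}\label{eq:crit}
\int_0^\chi\frac{\xi(u)(\xi(u)+w)}{(\xi(u)-w)^3}\,du=\theta
\end{equation}
has a root $w\in(0,W)$. As $L\to\infty$, the fluctuations of $\mathcal H(\theta L,\chi)$ are GUE Tracy--Widom of order $L^{1/3}$ if $w<W'$, and Baik--Ben Arous--P\'ech\'e (BBP) of order $L^{1/3}$ if $w=W'$. If $w>W'$, they have order $L^{1/2}$ and are given by the top eigenvalue of a finite GUE matrix.
\end{theorem}

A second result \cite[Theorem 4.7]{KPS} concerns one speed function with a downward jump, at the moment when a traffic jam forms. At distance of order $L^{-4/3}$ to the right of the jump it gives a deformation of the Tracy--Widom law. Both results extend to several times.

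These theorems leave two things open. First, apart from that example, the landscape and the location do not vary with $L$. Second, \eqref{eq:crit} need not have a root for large $\theta$. The proof of \cite[Lemma 4.2]{KPS} takes for granted that the integral diverges as $w\uparrow W$. This is true for piecewise Lipschitz $\xi$, but false for $\xi(u)=1+|u-1|^{1/4}$ and $\chi=2$.

\subsection{Results}

\begin{itemize}
\item (All landscapes; Theorem~\ref{thm:main}.) With an error that is uniform over all landscapes and times,
\[
\Prob(\mathcal H(t,\chi)\ge k)\approx e^{-\Lambda(k)}\,F\Bigl(\frac{k-\mathrm{const}}{\sigma}\Bigr).
\]
Here $\Lambda$ is an explicit convex function produced by the slowest sites, and $F$ is an explicit Fredholm determinant produced by the others.
\item (Several times; Theorem~\ref{thm:multi}.) Whenever the function whose maximum is the limit shape has a scaling limit, the joint distributions at several times converge to a Fredholm determinant built from that limit.
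\item (All limit laws; Theorem~\ref{thm:laws}.) A distribution is a scaling limit of the height function if and only if its survival function is log-concave.
\item (A fourth phase; Theorem~\ref{thm:cusp}.) When $\xi$ has a power-law cusp at its minimum and \eqref{eq:crit} has no root, the fluctuations are Weibull with an exponent in $(\frac12,1)$. Exponents in $(\frac13,\frac12)$ appear at the boundary of this phase.
\item (Traffic jams; Theorem~\ref{thm:jam}.) We treat a general landscape upstream of the jam, all times from the critical window on, and all small distances. After the jam has formed, the fluctuations pass through macroscopic, exponential, deformed Gaussian, and Tracy--Widom regimes.
\end{itemize}

We obtain the nucleation factor at a single time only. Joint distributions at several locations, and the discrete time model of \cite{KPS}, are not treated here.

\subsection{Methods}

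We start from the determinantal formula of \cite{KPS}, which depends on the landscape only through one measure on the set of speeds. We therefore may reorder the landscape and remove its slowest sites one after another. A queueing argument gives the exact rate at which the distribution changes. This rate involves the height function behind one additional queue, which is at least as slow as every remaining site. That height function is concentrated, so the equation can be solved up to a small error. The solution is the factor $e^{-\Lambda}$.

The concentration estimate and the factor $F$ both come from a steepest descent analysis that is uniform in the landscape. As in \cite[Section 5.2]{KPS}, we estimate the exponent one speed at a time, but we need different contours. The upper tail is controlled by log-concavity.

\subsection{Related work}

The continuous space TASEP is the $q=0$ case of the model of Borodin and Petrov \cite{BP}, where traffic jams were first found. Derbyshev and Povolotsky \cite{DP} obtained a crossover between Gaussian and Airy statistics in a homogeneous TASEP with strong clustering. The crossover in Theorem~\ref{thm:jam} after the critical time is of the same kind. Deformed Airy kernels go back to \cite{BBP,BPe}, and formulas for general initial data in homogeneous models of this type are given in \cite{MR}.

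The density of slow parameters near their minimum is known to govern phase transitions in disordered growth models \cite{GTW} and deformed Wigner matrices \cite{LS}, where Weibull laws also appear. There the extreme value statistics come from random parameters, whereas our landscape is deterministic. Log-concavity for Schur measures and Tracy--Widom laws was proved by other means in \cite{BKM}. Our Lemma~\ref{lem:block} is a discrete analogue of Warren's description of sticky Brownian motion by marked excursions \cite{War1,War2}. It can also be viewed as a one-step form of the Orr--Petrov coupling \cite{OP} used in \cite{KPS}.

\subsection{Outline}

Section~\ref{sec:exact} contains exact identities. The asymptotic results are stated in Section~\ref{sec:form} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app} establishes properties of the limiting determinants.

\paragraph{Notation.} The letters $C,c$ denote positive constants that may change from line to line, and $x_+=\max(x,0)$. Fredholm determinants are understood as series. They are unchanged by gauge transformations $K(x,x')\mapsto f(x)K(x,x')/f(x')$.

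\section{Determinantal structure and queues}\label{sec:exact}

\subsection{The measure of a landscape}

Let $\q_a(dx)=\mathbf 1_{x\ge a}\,dx/x$ and $\q_\infty=0$. To a landscape and a location $\chi$ we attach the measure
\begin{equation}\label{eq:rho}
\rho=\q_{\xi(0)}+\sum_{b<\chi}\bigl(\q_{\xi(b)}-\q_{\xi(b)/p(b)}\bigr)+L\,\xi_*\mathrm{Leb}_{(0,\chi)}
\end{equation}
on $(0,\infty)$, and the function
\[
\varphi(z)=\exp\int\frac{z}{a-z}\,\rho(da).
\]
The measure $\q_a$ contributes the factor $a/(a-z)$ to $\varphi$. Hence $\varphi$ continues analytically to the complement of a compact interval in $(0,\infty)$.

\begin{theorem}[{\cite[Theorem 3.6 and Section 3.1.5]{KPS}}]\label{thm:det}
For $0<t_1<\dots<t_N$ and integers $k_i$,
\begin{equation}\label{eq:fred}
\Prob(\mathcal H(t_i,\chi)\ge k_i,\ 1\le i\le N)=\det(1-\mathcal K)_{\sqcup_i\{t_i\}\times\{0,\dots,k_i-1\}},
\end{equation}
where
\begin{equation}\label{eq:kernel}
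\mathcal K(t,x;t',x')=-\mathbf 1_{t>t',\,x\ge x'}\frac{(t-t')^{x-x'}}{(x-x')!}
+\frac1{(2\pi\iu)^2}\oint\!\!\oint\frac{w^{x'}}{z^{x+1}}\,e^{tz-t'w}\,\frac{\varphi(w)}{\varphi(z)}\,\frac{dz\,dw}{z-w}.
\end{equation}
The $z$ contour is a small circle around $0$. The $w$ contour encircles the singularities of $\varphi$ and lies to the right of the $z$ contour. Both are positively oriented.
\end{theorem}

We use only the identity \eqref{eq:fred}, and never the positivity of an underlying point process. By continuity it also holds when some $p(b)$ vanish.

\begin{definition}
A locally finite measure $\rho$ on $(0,\infty)$ is \emph{admissible} if $a_0:=\min\operatorname{supp}\rho>0$ and $\rho$ agrees with $n\,da/a$ on some half-line $[A,\infty)$, where $n\ge1$ is an integer.
\end{definition}

The measures \eqref{eq:rho} are admissible. Conversely, an admissible measure is $n\q_A+\rho'$ with $\rho'$ finite and compactly supported. Approximating $\rho'$ by finitely supported measures, we obtain it as a limit of measures \eqref{eq:rho}, with piecewise constant $\xi$ and $n-1$ roadblocks having $p=0$. The right side of \eqref{eq:fred} converges, and the heights are dominated by a Poisson process of rate $A$. So \eqref{eq:fred} defines the finite-dimensional distributions of a nondecreasing process $H_\rho(t)$ for every admissible $\rho$. For the measure \eqref{eq:rho} this process is $\mathcal H(t,\chi)$.

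\subsection{Toeplitz determinants and roadblocks}

Fix $\rho$ and $t$, and write $H=H_\rho(t)$ and $S(k)=\Prob(H\ge k)$. For a rational function $f$ put
\[
\T_k[f]=\det\Bigl[\frac1{2\pi\iu}\oint w^{j-i-1}f(w)\,e^{-tw}\varphi(w)\,dw\Bigr]_{i,j=0}^{k-1},
\]
where the contour is a large circle enclosing all singularities.

\begin{lemma}\label{lem:toep}
$S(k)=\T_k[1]$ for $k\ge0$.
\end{lemma}
\begin{proof}
Let $e_j$ be the Taylor coefficients of $e^{tz}/\varphi(z)$ at $0$, so that $e_0=1$. Expanding $(z-w)^{-1}$ in powers of $z/w$ gives
\[
-\mathcal K(t,x;t,x')=\sum_{i=0}^x\frac{e_{x-i}}{2\pi\iu}\oint w^{x'-i-1}e^{-tw}\varphi(w)\,dw .
\]
With a small contour around $0$, the same sum equals $\mathbf 1_{x=x'}$. Thus $1-\mathcal K$ is a unipotent triangular matrix times the matrix in $\T_k[1]$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $a>0$. One can couple $H$ with a variable $H^a\le H$, distributed as $H_{\rho+\q_a}(t)$, so that for all $k\ge1$ and $\nu\in[0,1]$
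\begin{equation}\label{eq:block}
\T_k\Bigl[\frac{a-\nu w}{a-w}\Bigr]=\E\bigl[\nu^{(k-H^a)_+};\,H\ge k\bigr].
\end{equation}
\end{lemma}
\begin{proof}
By approximation and tightness we may assume that $\rho$ comes from a landscape. The process $\mathcal H(\cdot,\chi)$ does not depend on what happens in $[\chi,\infty)$. Place at $\chi$ a roadblock with speed $a$ and parameter $\nu$, and let $H^{a,\nu}$ count the particles that have passed it by time $t$. This adds $\q_a-\q_{a/\nu}$ to $\rho$, so the left side of \eqref{eq:block} is $\Prob(H^{a,\nu}\ge k)$. Put $H^a=H^{a,0}$.

For $\nu=0$ the roadblock is an ordinary queue with service rate $a$. Keep its customers in a stack and always serve the top one. Mark each arriving customer independently with probability $1-\nu$. Let $Q^\nu$ be the number of customers at or above the lowest marked one, with $Q^\nu=0$ if none is marked. While $Q^\nu>0$, every arrival increases it by one and every service decreases it by one. While $Q^\nu=0$, services do not change it, and an arrival makes it $1$ with probability $1-\nu$. So $Q^\nu$ evolves as the number of particles at the roadblock with parameter $\nu$.

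We may therefore take $H^{a,\nu}=H-Q^\nu$, which is $H^a$ plus the number of customers below the lowest marked one. It is at least $k$ exactly when $H\ge k$ and the lowest $(k-H^a)_+$ customers are unmarked. The marks are independent of $(H,H^a)$.
\end{proof}

\begin{proposition}\label{prop:lc}
$S(k+1)S(k-1)\le S(k)^2$ for all $k$.
\end{proposition}
\begin{proof}
The case $k\le0$ is trivial. For $k\ge1$ the Desnanot--Jacobi identity gives
\[
S(k)^2-S(k+1)S(k-1)=\T_k[-w]\,\T_k[-1/w].
\]
Setting $\nu=0$ in \eqref{eq:block} gives $\T_k[1/(a-w)]\ge0$. Letting $a\to0$, we get $\T_k[-1/w]\ge0$. The coefficient of $\nu^k$ in \eqref{eq:block} gives $\T_k[-aw/(a-w)]\ge0$. As $a\to\infty$, the residues at $w=a$ tend to zero because of the factor $e^{-ta}$. Hence $\T_k[-w]\ge0$.
\end{proof}

\subsection{Removing the slowest sites}

For $y\ge0$ let $a(y)=\inf\{a:\rho((0,a])>y\}$, and let $\rho_y$ be the image of Lebesgue measure on $[y,\infty)$ under $a(\cdot)$. Thus $\rho_0=\rho$, and $\rho_y$ is $\rho$ with its lowest $y$ units of mass removed. It is admissible, and its support begins at $a(y)$. Let $H_y=H_{\rho_y}(t)$ and $S_y(k)=\Prob(H_y\ge k)$. Let $H_y^+$ be the variable of Lemma~\ref{lem:block} for $\rho_y$ and $a=a(y)$.

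\begin{proposition}\label{prop:var}
The function $y\mapsto S_y(k)$ is locally absolutely continuous, and for almost every $y$
\[
\frac{d}{dy}S_y(k)=\E\bigl[(k-H_y^+)_+;\,H_y\ge k\bigr].
\]
\end{proposition}
\begin{proof}
The function $\varphi_y$ of $\rho_y$ equals $\varphi(w)\exp\{-\int_0^y\frac{w}{a(y')-w}dy'\}$. Therefore $\partial_y\varphi_y=-\frac{w}{a(y)-w}\varphi_y$. The factor $-\frac w{a-w}$ is also the $\nu$-derivative of $\frac{a-\nu w}{a-w}$. By Lemma~\ref{lem:toep}, $\frac d{dy}S_y(k)$ is thus the derivative of \eqref{eq:block} at $\nu=1$.
\end{proof}

\section{Asymptotics. Formulations}\label{sec:form}

\subsection{Centering and scale}

Let $\rho$ be admissible and $t>0$. For $0<z<a_0$ define
\begin{gather*}
h(z)=tz-\int\frac{az}{(a-z)^2}\,\rho(da),\qquad \gamma(z)=zh'(z),\\
\kappa(z)=-\tfrac12z^2h''(z)=\int\frac{az^2(2a+z)}{(a-z)^4}\,\rho(da).
\end{gather*}
The function $h$ is concave with $h(0+)=0$, and $\kappa(z)/z^2$ is increasing. The number $m=\sup h\ge0$ is the analogue at finite $L$ of the limit shape of \cite{KPS}.

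Put $\omega(z)=\max\{\kappa(z)^{1/3},\,z/(a_0-z)\}$. The function $\omega(z)^2/z$ increases from $0$ to $\infty$ on $(0,a_0)$, while $h'$ decreases. So if $h'(0+)>0$, there is a unique $r\in(0,a_0)$ with
\begin{equation}\label{eq:r}
\gamma(r)=4\omega(r)^2,\qquad\text{and we set}\quad\sigma=\omega(r).
\end{equation}
If $h'(0+)\le0$ we set $\sigma=0$. Given $r$ and $\sigma$, let
\begin{equation}\label{eq:mu}
\mu=\text{the image of }\ \frac{ar^2(2a+r)}{\sigma^3(a-r)^4}\,\rho(da)\ \text{ under }\ a\mapsto\sigma\Bigl(\frac ar-1\Bigr).
\end{equation}
For the choice \eqref{eq:r}, this is a measure on $[1,\infty)$ of mass at most $1$.

Write $m(y)$ and $\sigma(y)$ for the values of $m$ and $\sigma$ attached to $\rho_y$. The function $m(y)$ is nondecreasing. The \emph{nucleation exponent} is
\[
\Lambda_y(k)=\int_0^y\bigl(k-m(y')\bigr)_+\,dy'.
\]

\subsection{Fluctuation kernels}

For a finite measure $\mu$ on the compact interval $[1,\infty]$ let
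\[
\Phi_\mu(u)=\frac{u^3}3\int\frac{\alpha}{\alpha-u}\,\mu(d\alpha),
\]
where the integrand equals $1$ at $\alpha=\infty$. For $\Phi=\Phi_\mu$ and $s,s'>0$ define
\begin{multline}\label{eq:KPhi}
K_\Phi(s,x;s',x')=-\frac{\mathbf 1_{s>s'}}{\sqrt{2\pi(s-s')}}\,e^{-\frac{(x-x')^2}{2(s-s')}}\\
+\frac1{(2\pi\iu)^2}\iint\exp\Bigl\{\Phi(u)-\frac{s'u^2}2+x'u-\Phi(v)+\frac{sv^2}2-xv\Bigr\}\frac{du\,dv}{u-v}.
\end{multline}
The $u$ contour consists of the rays $\arg u=\pm\frac\pi5$, $|u|\ge\frac12$, joined by the circular arc through $\frac12$. The $v$ contour consists of the rays $\arg v=\pm\frac{2\pi}3$, $|v|\ge\frac12$, joined by the arc through $-\frac12$. Both are oriented upwards. Set
\[
F_{\mu,s}(x)=\det\bigl(1-K_{\Phi_\mu}(s,\cdot\,;s,\cdot)\bigr)_{(-\infty,x)}.
\]
By Lemma~\ref{lem:F}, this is a continuous survival function whenever $\mu\ne0$.

We also use \eqref{eq:KPhi} when $\Phi(u)$ is $\Phi_\mu(u-u_1)$ plus a real quadratic polynomial. Then we require $s,s'>\Phi''(u_1)$ and translate both contours by $u_1$.

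\subsection{Fluctuations in an arbitrary landscape}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $\varepsilon\in(0,1)$ there are $\sigma_\varepsilon,R_\varepsilon<\infty$ with the following property. Let $\rho$ be any admissible measure and $t>0$. Define $y\in(0,\varepsilon]$ by
\[
\int_0^y(1+\sigma(y'))\,dy'=\varepsilon,
\]
and let $h,m,r,\sigma,\mu$ be the quantities attached to $\rho_y$.
\begin{enumerate}
\item If $\sigma\ge\sigma_\varepsilon$, then for all $k\in\mathbb Z$
\[
\Bigl|\Prob(H_\rho(t)\ge k)-e^{-\Lambda_y(k)}\,F_{\mu,4}\Bigl(\frac{k-h(r)}\sigma\Bigr)\Bigr|\le C\varepsilon .
\]
\item If $\sigma<\sigma_\varepsilon$, then for all $k\in\mathbb Z$ with $|k-m|>R_\varepsilon$
\[
\bigl|\Prob(H_\rho(t)\ge k)-e^{-\Lambda_y(k)}\,\mathbf 1_{k<m}\bigr|\le C\varepsilon .
\]
\end{enumerate}
\end{theorem}

The window excluded in part 2 has bounded length, so it disappears under any rescaling by a factor that tends to infinity. The first factor has a simple meaning. A site of speed $a(y')$ may start a jam at a random moment, and this jam caps the height at a uniformly distributed level above $m(y')$. These levels form a Poisson process, and $e^{-\Lambda_y}$ is the survival function of the lowest one.

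When nucleation plays no role, we obtain joint distributions at several times.

\begin{theorem}\label{thm:multi}
Let $\rho_n$ be admissible and $t_n>0$, with corresponding functions $h_n$. Let $z_n>0$, $m_n\in\mathbb R$, and $\sigma_n\to\infty$. Suppose that for every $u$ in a half-line $(-\infty,u_0)$ we have $z_n(1+u/\sigma_n)<a_0(\rho_n)$ for large $n$, and that
\begin{equation}\label{eq:psi}
\psi_n(u):=\frac{m_n-h_n(z_n(1+u/\sigma_n))}{\sigma_n}\longrightarrow\psi(u)\in\mathbb R.
\end{equation}
Then near $-\infty$ we have $\psi=\Phi'$, where $\Phi$ is a translate of some $\Phi_\mu$ plus a quadratic polynomial. For all $s_N>\dots>s_1>\psi'(-\infty)$ and all real $x_i$,
\[
\Prob\Bigl(H_{\rho_n}\bigl(t_n+s_i\sigma_n^2/z_n\bigr)\ge m_n+s_i\sigma_n^2+x_i\sigma_n,\ 1\le i\le N\Bigr)\to\det(1-K_\Phi)_{\sqcup_i\{s_i\}\times(-\infty,x_i)}.
\]
Here the contours are translated by any sufficiently negative $u_1$.
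\end{theorem}

The three phases of Theorem~\ref{thm:KPS} correspond to
\[
\Phi=\frac{u^3}3,\qquad \Phi=\frac{u^3}3-j\log(-u),\qquad \Phi=-\frac{cu^2}2-j\log(-u),
\]
with an integer $j\ge1$. For $\Phi=u^3/3$, the kernel \eqref{eq:KPhi} is the transposed extended Airy kernel of \cite[Appendix C.1]{KPS} in the variables $(s/2,\,s^2/4-x)$. The limit process is then $s^2/4-\mathcal A_2(s/2)$, where $\mathcal A_2$ is the Airy$_2$ process.

\begin{corollary}\label{cor:airy}
Suppose that $h_n$ attains its maximum $m_n$ at $z_n\in(0,a_0(\rho_n))$, and put $\sigma_n=\kappa_n(z_n)^{1/3}$. If $\sigma_n\to\infty$ and $\sigma_n(a_0(\rho_n)/z_n-1)\to\infty$, then Theorem~\ref{thm:multi} applies with $\Phi=u^3/3$.
\end{corollary}

\begin{theorem}\label{thm:laws}
Let $X$ be a real random variable. There exist landscapes, times, locations, and constants $b_n\in\mathbb R$, $d_n\to\infty$ such that $(\mathcal H_n-b_n)/d_n$ converges in distribution to $X$ if and only if $x\mapsto\Prob(X\ge x)$ is log-concave. Piecewise constant speed functions without roadblocks produce all such limits.
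\end{theorem}

\subsection{A fourth phase}

Fix $\xi$, the roadblocks, and $\chi$, and let $W,W'$ be as in Theorem~\ref{thm:KPS}. Assume that $W<W'$ and that for some $D>0$ and $\beta>3$
\begin{equation}\label{eq:cusp}
\mathrm{Leb}\{u\in(0,\chi):\xi(u)\le W+x\}\sim Dx^\beta,\qquad x\downarrow0.
\end{equation}
An example is $\xi(u)=1+|u-1|^{1/\beta}$ with $\chi=2$. Put
\[
\theta_*=\int_0^\chi\frac{\xi(u)(\xi(u)+W)}{(\xi(u)-W)^3}\,du<\infty,\qquad
\mathfrak h=\theta W-\int_0^\chi\frac{\xi(u)W}{(\xi(u)-W)^2}\,du .
\]
Equation \eqref{eq:crit} has no root in $(0,W)$ when $\theta\ge\theta_*$.

\begin{theorem}\label{thm:cusp}
\begin{enumerate}
\item If $\theta>\theta_*$, then for $x\in\mathbb R$
\[
\lim_{L\to\infty}\Prob\Bigl(\mathcal H(\theta L,\chi)\ge L\mathfrak h+xL^{\frac{\beta-1}{\beta+1}}\Bigr)=\exp\Bigl\{-\frac{D\,x_+^{\beta+1}}{(\beta+1)(\theta-\theta_*)^\beta}\Bigr\}.
\]
\item If $\theta=\theta_*$ and $\beta<4$, then Theorem~\ref{thm:multi} applies with $z_n=W$, $m_n=L\mathfrak h$, $\sigma_n=L^{1/(\beta-1)}$, and
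\[
\Phi(u)=DW^\beta\frac{\pi\beta}{\sin\pi\beta}\,(-u)^{\beta-1}.
\]
In particular, $L^{-1/(\beta-1)}(\mathcal H(\theta L,\chi)-L\mathfrak h)$ has a continuous limit law.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:KPS}, this shows that fixed landscapes realize every fluctuation exponent in $[\frac13,1)$.

\subsection{The front of a traffic jam}

Fix $\xi$, the roadblocks, and $\chi_0>0$. Let $\rho^-$ be the measure \eqref{eq:rho} for the location $\chi_0$, with functions $h^-,\gamma^-,\kappa^-$. Suppose that immediately to the right of $\chi_0$ the speed is a constant $\xi_+<a_0(\rho^-)$, and that $\chi_0$ is not a roadblock. The jam forms at the scaled time
\[
\theta_{\mathrm{cr}}=\int_0^{\chi_0}\frac{\xi(u)(\xi(u)+\xi_+)}{(\xi(u)-\xi_+)^3}\,du.
\]
Let $t=\theta_LL$, where $\theta_L$ is bounded and $\theta_L\ge\theta_{\mathrm{cr}}-O(L^{-1/3})$. Let $\chi=\chi_0+\epsilon_L$ with $0<\epsilon_L\to0$. Put $M=L\epsilon_L$ and
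\[
\sigma_L=\max\bigl\{\kappa^-(\xi_+)^{1/3},\,|\gamma^-(\xi_+)|^{1/2}\bigr\}\asymp L^{1/3}+(L|\theta_L-\theta_{\mathrm{cr}}|)^{1/2}.
\]

\begin{theorem}\label{thm:jam}
\begin{enumerate}
\item If $M\sigma_L\to\infty$, then Corollary~\ref{cor:airy} applies to $\mathcal H(\cdot,\chi)$.
\item If $M\sigma_L\to\delta\in[0,\infty)$, $\kappa^-(\xi_+)/\sigma_L^3\to\kappa_*$, and $\gamma^-(\xi_+)/\sigma_L^2\to\gamma_*$, then Theorem~\ref{thm:multi} applies with $z_n=\xi_+$, $m_n=h^-(\xi_+)$, scale $\sigma_L$, and
\[
\Phi(u)=\frac{\kappa_*u^3}3-\frac{\gamma_*u^2}2-\frac\delta u .
\]
\item There is a constant $C$, independent of $L$, such that
\[
\sup_k\Bigl|\Prob(\mathcal H(t,\chi)\ge k)-e^{-M(k-h^-(\xi_+))_+}\,\Prob(\mathcal H(t,\chi_0)\ge k)\Bigr|\le CM\sigma_L .
\]
\end{enumerate}
\end{theorem}

At $\theta_L=\theta_{\mathrm{cr}}$ this gives the three regimes of \cite[Theorem 4.7]{KPS}, for a general upstream landscape and with no gaps between them. For fixed $\theta>\theta_{\mathrm{cr}}$ there are four regimes:
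\begin{itemize}
\item for $\epsilon_L\asymp L^{-2}$, the fluctuations are of order $L$;
\item for $L^{-2}\ll\epsilon_L\ll L^{-3/2}$, the variable $M(\mathcal H(t,\chi)-h^-(\xi_+))$ is asymptotically standard exponential;
\item for $\epsilon_L\asymp L^{-3/2}$, the fluctuations have order $L^{1/2}$, with $\Phi=-u^2/2-\delta/u$;
\item for $\epsilon_L\gg L^{-3/2}$, they are Tracy--Widom.
\end{itemize}

\section{Asymptotics. Proofs}\label{sec:proofs}

\subsection{Estimates on contours}

\begin{definition}
Let $J\ge1$. A pair $(r,\sigma)$ with $0<r<a_0$ and $\sigma\ge1$ is a \emph{$J$-frame} for $(\rho,t)$ if
\[
a_0/r-1\ge1/\sigma,\qquad J^{-1}\le\gamma(r)/\sigma^2\le J,\qquad\kappa(r)\le J\sigma^3 .
\]
To a frame we attach the measure $\mu$ by \eqref{eq:mu}.
\end{definition}

Dividing all speeds by $r$ and multiplying time by $r$ changes $\mathcal K$ by a gauge transformation. It preserves $h(r),\gamma(r),\kappa(r)$, and $\mu$. So in the estimates we take $r=1$ and write $h,\gamma,\kappa$ for the values at $1$. Put $\eta=z-1$, $g=a-1$, and
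\[
G(z)=-t(z-1)+h\log z+\log\varphi(z)-\log\varphi(1).
\]
Then $zG'(z)=h-h(z)$. We have
\begin{equation}\label{eq:th}
t=\gamma+\int\frac{a(g+2)}{g^3}\rho(da),\qquad h=\gamma+\int\frac{2a}{g^3}\rho(da)\le\gamma+\kappa .
\end{equation}
Let $\ell_1(\eta)=\log(1+\eta)-\eta$ and $\ell_2(\eta)=\ell_1(\eta)+\eta^2/2$. Expanding $a/(g-\eta)$ to second order in $\eta$ and using \eqref{eq:th}, we get the exact formula
\begin{equation}\label{eq:G}
G(1+\eta)=\gamma\,\ell_1(\eta)+\int\frac a{g^3}E_g(\eta)\,\rho(da),\qquad E_g(\eta)=\frac{\eta^3}{g-\eta}+2\ell_2(\eta).
\end{equation}

With $\alpha=\sigma g$, the measure $\mu$ is the image of $\sigma^{-3}a(2g+3)g^{-4}\rho(da)$. Also
\[
\frac{\sigma^3g\,E_g(u/\sigma)}{2g+3}=\frac{\alpha u^3}{3(\alpha-u)}-\frac{2g\,u^4}{3(2g+3)(\alpha-u)}+O(\sigma^{-1}),
\]
and the middle term is $O(\sigma^{-1})$ as well. Hence, uniformly over $J$-frames and over $u$ in compact subsets of $\mathbb C\setminus[1,\infty)$,
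\begin{equation}\label{eq:Gexp}
G(1+u/\sigma)=\Phi_\mu(u)-\frac{\gamma}{2\sigma^2}u^2+O(\sigma^{-1}).
\end{equation}

We use two contours in the $\eta$ plane, both symmetric about the real axis. Their upper halves are as follows.
\begin{itemize}
\item $\mathcal W$ follows the small arc $|\eta|=\frac1{2\sigma}$ from $\arg\eta=0$ to $\frac\pi5$, and then the ray $\arg\eta=\frac\pi5$ up to $|\eta|=1$. It continues along $|\eta|=1$ to $\arg\eta=\frac\pi4$, and then along the ray $\arg\eta=\frac\pi4$ to infinity.
\item $\mathcal Z$ follows the small arc $|\eta|=\frac1{2\sigma}$ from $\arg\eta=\pi$ to $\frac{2\pi}3$, and then the ray $\arg\eta=\frac{2\pi}3$ up to $|\eta|=1$. There $z=e^{\iu\pi/3}$, and it continues along $|z|=1$ to $z=-1$.
\end{itemize}

\begin{lemma}\label{lem:cont}
Outside the small arcs, $\Re G\le-c\gamma\min(|\eta|^2,|\eta|)$ on $\mathcal W$ and $\Re G\ge c\gamma|\eta|^2$ on $\mathcal Z$. The constant $c$ is absolute.
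\end{lemma}
\begin{proof}
For $\eta=\tau e^{\iu\vartheta}$ we have
\begin{gather}
\Re\ell_1=-\int_0^\tau\frac{x(\cos2\vartheta+x\cos\vartheta)}{|1+xe^{\iu\vartheta}|^2}dx,\qquad
\Re\ell_2=\int_0^\tau\frac{x^2(\cos3\vartheta+x\cos2\vartheta)}{|1+xe^{\iu\vartheta}|^2}dx,\notag\\
\Re\frac{\eta^3}{g-\eta}=\frac{\tau^3(g\cos3\vartheta-\tau\cos2\vartheta)}{|g-\eta|^2}.\label{eq:sign}
\end{gather}
For $\vartheta\in[\frac\pi5,\frac\pi4]$ we have $0\le\cos2\vartheta\le-\cos3\vartheta$. So $\Re E_g\le0$ if $\tau\le1$, and for all $\tau$ if $\vartheta=\frac\pi4$. The first formula gives $\Re\ell_1\le-c\min(\tau^2,\tau)$ on each of the three pieces of $\mathcal W$.

For $\vartheta=\frac{2\pi}3$ and $\tau\le1$, the same formulas give $\Re E_g\ge0$ and $\Re\ell_1\ge c\tau^2$. On $|z|=1$ we have $\Re\eta=-\tau^2/2$, so $\Re\ell_1=\tau^2/2$. There
\[
\Re E_g=\Re\Bigl(\frac{g\eta^2}{g-\eta}+2\ell_1\Bigr)=\frac{\tau^4(g+1)(g+2)}{2|g-\eta|^2}\ge0 .
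\]
The lemma now follows from \eqref{eq:G}.
\end{proof}

\subsection{Asymptotics of Fredholm determinants}

\begin{proposition}\label{prop:steep}
\begin{enumerate}
\item There are $\sigma_0,C,c$ depending only on $J$ such that, for every $J$-frame with $\sigma\ge\sigma_0$ and every $x\ge0$,
\[
\Prob(H_\rho(t)<h(r)-x\sigma)\le Ce^{-cx}.
\]
\item Let $(r_n,\sigma_n)$ be a $J$-frame for each of $(\rho_n,t_{n,1}),\dots,(\rho_n,t_{n,N})$, with functions $h_{n,i},\gamma_{n,i}$. Suppose that $\sigma_n\to\infty$, that $\mu_n\to\mu$ weakly on $[1,\infty]$, and that $\gamma_{n,i}(r_n)/\sigma_n^2\to s_i$ with $s_1<\dots<s_N$. If $x_{n,i}\to x_i$, then
\[
\Prob\bigl(H_{\rho_n}(t_{n,i})\ge h_{n,i}(r_n)+x_{n,i}\sigma_n,\ 1\le i\le N\bigr)\to\det(1-K_{\Phi_\mu})_{\sqcup_i\{s_i\}\times(-\infty,x_i)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $r=1$ and drop the index $n$. Note that $h_i-h_j=\gamma_i-\gamma_j=t_i-t_j$. In the entry $\mathcal K(t_i,x;t_j,x')$ write $x=h_i+\sigma X$ and $x'=h_j+\sigma X'$, where $X,X'\le R$ for a fixed $R$. Multiply this entry by the gauge factor $e^{t_j-t_i}$.

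The first term of \eqref{eq:kernel} becomes minus a Poisson probability with mean $t_i-t_j$. The double integral becomes
\[
I=\frac1{(2\pi\iu)^2}\oint\!\!\oint e^{G_j(w)-G_i(z)}\,w^{\sigma X'}z^{-\sigma X}\frac{dz\,dw}{z(z-w)} .
\]
Deform $z$ to $1+\mathcal Z$ and $w$ to $1+\mathcal W$. No singularity is crossed, because $a_0\ge1+1/\sigma$. The factor $e^{-t_jw}$ allows us to open the $w$ contour to infinity. We claim that for $\sigma\ge\sigma_0(J,R)$
\begin{equation}\label{eq:Ibound}
|I|\le C\sigma^{-1}e^{c(X+X')}.
\end{equation}

Write $w=1+u/\sigma$ and $z=1+v/\sigma$. On the contours $|z-w|\ge c/\sigma$ and $|z|\ge\frac12$. On the small arcs $G_i$ and $G_j$ are bounded, by \eqref{eq:Gexp}. So Lemma~\ref{lem:cont} gives
\[
|e^{G_j(w)}|\le Ce^{-c\min(|u|^2,\sigma|u|)},\qquad|e^{-G_i(z)}|\le Ce^{-c|v|^2}.
\]
Since $1+c/\sigma\le|w|\le e^{|u|/\sigma}$, we have $|w|^{\sigma X'}\le Ce^{cX'+R|u|}$. Likewise $|z|^{-\sigma X}\le Ce^{cX+CR|v|}$ when $|v|\le\sigma/2$, because there $e^{-C|v|/\sigma}\le|z|\le1-c/\sigma$. The same bound holds on all of $\mathcal Z$ when $X\ge0$.

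It remains to consider $|v|>\sigma/2$ and $X<0$. Here $|z|^{-\sigma X}\le1$. Since $x\ge0$, \eqref{eq:th} gives $|X|\le h_i/\sigma\le2J\sigma^2$. Thus half of the factor $e^{-c|v|^2}$ is at most $e^{c'X}$. Integrating in $u$ and $v$ proves \eqref{eq:Ibound}. Part 1 follows from \eqref{eq:Ibound} and Hadamard's inequality.

For part 2, \eqref{eq:Gexp} and dominated convergence show that $\sigma I$ tends to the double integral in \eqref{eq:KPhi}. Reversing the $w$ contour turns $v-u$ into $u-v$. By the local limit theorem, $\sigma$ times the Poisson term tends to the Gaussian term in \eqref{eq:KPhi}. Exponential tilting of the Poisson law by $\pm1/\sigma$ bounds the Poisson term by $C\sigma^{-1}e^{-|X-X'|}$.

Finally, apply the gauge factor $e^{\delta_iX-\delta_jX'}$ with small $0<\delta_1<\dots<\delta_N$. The Poisson term occurs only for $i>j$, so every entry is now at most $C\sigma^{-1}e^{c'X}$. Hadamard's inequality and dominated convergence give the convergence of the Fredholm series.
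\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Each $\psi_n$ is convex, and $\psi_n''(u)=2z_n^2\kappa_n(z)/(z^2\sigma_n^3)$ is increasing in $u$, where $z=z_n(1+u/\sigma_n)$. So \eqref{eq:psi} implies that $\psi_n'$ and $\psi_n''$ are locally bounded uniformly in $n$, and that $\psi_n'\to\psi'$. Choose $u_1<u_0-2$ with $\psi'(u_1)<s_1$. Put $r_n=z_n(1+u_1/\sigma_n)$ and $t_{n,i}=t_n+s_i\sigma_n^2/z_n$. Then
\[
\frac{\gamma_{n,i}(r_n)}{\sigma_n^2}\to s_i-\psi'(u_1)>0,\qquad h_{n,i}(r_n)=m_n+s_i\sigma_n^2+\sigma_n\bigl(s_iu_1-\psi_n(u_1)\bigr).
\]
Thus, for large $n$, $t_{n,i}>0$ and $(r_n,\sigma_n)$ is a $J$-frame for every $i$, with $J$ independent of $n$.

Let $\mu$ be a limit point of $\mu_n$. Differentiating \eqref{eq:Gexp} gives
\[
\psi(u_1+u)=\psi(u_1)+\psi'(u_1)u+\Phi_\mu'(u),\qquad u<1.
\]
This determines $\mu$ and proves the claim about $\Phi$. By Proposition~\ref{prop:steep}, the probabilities converge to the determinant of $1-K_{\Phi_\mu}$ at the times $s_i-\psi'(u_1)$ and the levels $x_i+\psi(u_1)-s_iu_1$. Substituting $u_1+u$ and $u_1+v$ for the integration variables in $K_\Phi$ gives this kernel, up to a gauge transformation.
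\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:airy}]
Let $z=z_n(1+u/\sigma_n)$ with $u$ bounded. Then $(a-z)/(a-z_n)\to1$ uniformly in $a\ge a_0(\rho_n)$, so $\kappa_n(z)/\sigma_n^3\to1$. Hence $\psi_n''\to2$ locally uniformly, while $\psi_n(0)=\psi_n'(0)=0$.
\end{proof}

\subsection{Concentration behind a slow queue}

From now on $r$ and $\sigma$ are given by \eqref{eq:r}.

\begin{lemma}\label{lem:scale}
If $\sigma>0$, then $4\sigma^2\le h(r)\le m\le h(r)+4\sigma$. Moreover, for $0\le y'\le y$,
\begin{equation}\label{eq:compare}
\sigma(y')\le C\Bigl(\sigma(y)+\sigma(y)^{3/4}\bigl(m(y)-m(y')\bigr)^{1/4}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Concavity gives $\gamma(r)\le h(r)$, and $h(z)\le h(r)$ for $z\le r$. For $z=r(1+\eta)\ge r$ we have $h(z)\le h(r)+4\sigma^2\eta-\kappa(r)\eta^2$. Either $\eta\le1/\sigma$ throughout $[r,a_0)$, or $\kappa(r)=\sigma^3$. In both cases $m\le h(r)+4\sigma$.

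To prove \eqref{eq:compare}, use plain letters for the data of $\rho_y$ and tildes for those of $\rho_{y'}$. We may assume that $\tilde\sigma>0$. Since $\rho_{y'}\ge\rho_y$, we have $\tilde h\le h$, $\tilde\gamma\le\gamma$, and $\tilde\omega\ge\omega$. Hence $\tilde r\le r$. On $[\tilde r,r]$ we have $\gamma>0$ and $z\gamma'=\gamma-2\kappa\ge-2\sigma^3$. So $(\gamma^2)'\ge-4\sigma^3h'$ there, and
\[
16\tilde\sigma^4\le\gamma(\tilde r)^2\le16\sigma^4+4\sigma^3\bigl(h(r)-h(\tilde r)\bigr)\le16\sigma^4+4\sigma^3(m-\tilde m+4\tilde\sigma).
\]
This implies \eqref{eq:compare}.
\end{proof}

\begin{proposition}\label{prop:conc}
Let $H^+=H_{\rho+\q_{a_0}}(t)$. Then $\E|H^+-m|\le C(1+\sigma)$ with an absolute constant $C$.
\end{proposition}
\begin{proof}
Suppose first that $\sigma\ge1$, and put $\lambda=r/(a_0-r)\le\sigma$. The quantities attached to $\rho+\q_{a_0}$ are
\[
h^+(r)=h(r)-\lambda,\qquad\gamma^+(r)=4\sigma^2-\lambda-\lambda^2,\qquad\kappa^+(r)=\kappa(r)+\lambda^2+\lambda^3 .
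\]
So $|h^+(r)-m|\le5\sigma$, and $(r,\sigma)$ is a $4$-frame for $\rho+\q_{a_0}$. Since either $\kappa(r)=\sigma^3$ or $\lambda=\sigma$, the measure $\mu^+$ of this frame has mass at least $1$. Part 1 of Proposition~\ref{prop:steep} gives $\Prob(H^+<m-x\sigma)\le Ce^{-cx}$ for large $\sigma$.

We claim that there are absolute constants $R,\sigma_0$ such that $\Prob(H^+\ge m+R\sigma)\le\frac14$ whenever $\sigma\ge\sigma_0$. If not, there is a sequence of counterexamples with $R,\sigma\to\infty$. Along a subsequence, $\mu^+\to\mu\neq0$ and $\gamma^+(r)/\sigma^2\to s>0$. Part 2 of Proposition~\ref{prop:steep} then gives $F_{\mu,s}\ge\frac14$ everywhere, contradicting Lemma~\ref{lem:F}.

Thus the survival function of $H^+$ falls from at least $\frac12$ to at most $\frac14$ within distance $C\sigma$ of $m$. By Proposition~\ref{prop:lc} it continues to decay exponentially on the scale $\sigma$. This proves the bound for $\sigma\ge\sigma_0$.

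If $\sigma<\sigma_0$, increase $t$ until $\sigma=\sigma_0$. This is possible because $\sigma$ is continuous in $t$ and tends to infinity. Both $H^+$ and $m$ can only increase. At the new time $m\le4\sigma_0^2+\sigma_0^3+4\sigma_0$, by \eqref{eq:th} and Lemma~\ref{lem:scale}. So $m$ and $\E H^+$ are bounded by absolute constants.
\end{proof}

Since $H\ge H^+$ in the coupling of Lemma~\ref{lem:block}, we also get
\begin{equation}\label{eq:lower}
\Prob\bigl(H_\rho(t)<m-R(1+\sigma)\bigr)\le C/R,\qquad R>0 .
\end{equation}

\subsection{Nucleation}

\begin{proposition}\label{prop:pois}
For every admissible $\rho$ and all $t>0$, $y\ge0$, $k\in\mathbb Z$,
\[
\bigl|S_0(k)-e^{-\Lambda_y(k)}S_y(k)\bigr|\le C\int_0^y(1+\sigma(y'))\,dy'
\]
with an absolute constant $C$.
\end{proposition}
\begin{proof}
The support of $\rho_y$ begins at $a(y)$, so Proposition~\ref{prop:conc} applies to $H_y^+$. Together with Proposition~\ref{prop:var} it gives
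\[
\Bigl|\frac d{dy}S_y(k)-(k-m(y))_+\,S_y(k)\Bigr|\le\E|H_y^+-m(y)|\le C(1+\sigma(y)).
\]
Multiply by $e^{-\Lambda_y(k)}\le1$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pois}, $|S_0(k)-e^{-\Lambda_y(k)}S_y(k)|\le C\varepsilon$. Put $\bar\sigma=1+\sigma$, and let $R\ge1$ be large depending on $\varepsilon$. There are three ranges of $k$.

Suppose that $k\ge m+R\bar\sigma$. For $y'\le y$ the number $\Delta=k-m(y')$ is at least $R\bar\sigma$ and at least $m-m(y')$. So \eqref{eq:compare} gives $1+\sigma(y')\le CR^{-3/4}\Delta$. Integrating over $y'$, we get $\Lambda_y(k)\ge cR^{3/4}\varepsilon$. For large $R$ this makes $e^{-\Lambda_y(k)}\le\varepsilon$. Since $S_y$ and $F_{\mu,4}$ take values in $[0,1]$, both assertions hold in this range.

Suppose that $k\le m-R\bar\sigma$. For large $R$ we have $S_y(k)\ge1-\varepsilon$ by \eqref{eq:lower}. If $\sigma>0$, then $(k-h(r))/\sigma\le4-R$, so $F_{\mu,4}((k-h(r))/\sigma)\ge1-\varepsilon$ by Lemma~\ref{lem:F}. Both assertions hold in this range too. Fix such an $R$.

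Suppose finally that $|k-m|<R\bar\sigma$. We claim that $S_y(k)-F_{\mu,4}((k-h(r))/\sigma)\to0$ as $\sigma\to\infty$, uniformly in $\rho$, $t$, and $k$. Indeed, $(r,\sigma)$ is a $4$-frame for $\rho_y$. Any sequence with $\sigma\to\infty$ has a subsequence along which $\mu$ and $(k-h(r))/\sigma$ converge. Along it the two terms have the same limit, by Proposition~\ref{prop:steep} and the continuity in Lemma~\ref{lem:F}. Choose $\sigma_\varepsilon$ so that the difference is at most $\varepsilon$ for $\sigma\ge\sigma_\varepsilon$, and put $R_\varepsilon=R(1+\sigma_\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
The condition is necessary by Proposition~\ref{prop:lc}, because the mesh $1/d_n$ tends to zero.

Conversely, let $\Lambda(x)=-\log\Prob(X\ge x)$ be convex. It is nondecreasing and $\Lambda(-\infty)=0$. So, except possibly at the endpoint of its domain, it is a pointwise limit of finite sums $\sum_jc_j(x-x_j)_+$ with $c_j>0$. By a diagonal argument the set of limit laws is weakly closed. We may therefore assume that $\Lambda$ is such a sum.

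Choose $b$ so that all $a_j=x_j+b$ are positive, and choose $A>\max a_j$. Let $\xi(0)=A$, and let $\xi=a_j$ on consecutive intervals of lengths $c_j/L^2$, ending at $\chi$. Take $t=L$. Then $\rho=\q_A+L^{-1}\sum c_j\delta_{a_j}$. Put $y=L^{-1}\sum c_j$, so that $\rho_y=\q_A$ and $H_y$ is Poisson with mean $AL$.

For $y'<y$ we have $m(y')=La(y')+O(\sqrt L)$. The upper bound follows from $h(z)\le Lz$, and the lower bound from taking $z=a(y')-L^{-1/2}$. Also $\sigma(y')=O(\sqrt L)$ by Lemma~\ref{lem:scale}. Proposition~\ref{prop:pois} now gives
\[
\Prob(\mathcal H\ge L(b+x))\to e^{-\Lambda(x)}\mathbf 1_{x<A-b},\qquad x\ne A-b.
\]
Let $A\to\infty$ and use weak closedness once more.
\end{proof}

\subsection{Speed functions with a cusp}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Let $\nu=\xi_*\mathrm{Leb}_{(0,\chi)}$. Since $W<W'$, the source at $0$ and the roadblocks contribute $O(1)$ to $h(z)$, uniformly for $z\le(W+W')/2$.

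\emph{Part 1.} Put $d=L^{(\beta-1)/(\beta+1)}$. Since $\beta>3$, we have $d\gg\sqrt L$. Choose $y=y_L$ with $y\sqrt L\to0$ and $yd\to\infty$. For $y'\le y$, Lemma~\ref{lem:scale} gives $\sigma(y')=O(\sqrt L)$. So the error in Proposition~\ref{prop:pois} tends to zero.

Let $e=a(y')-W$. By \eqref{eq:cusp}, $e\sim(y'/(DL))^{1/\beta}$ uniformly in $0<y'\le y$. Let $\nu'$ be $\nu$ with its lowest $y'/L$ units of mass removed, and put
\[
f(z)=\theta z-\int\frac{az}{(a-z)^2}\,\nu'(da).
\]
Then $m(y')=L\sup_{z<W+e}f(z)+O(1)$, and $f(W)=\mathfrak h+O(e^{\beta-2})=\mathfrak h+o(e)$. Fix $\delta\in(0,1)$. For $W\le z\le W+(1-\delta)e$ and $a\ge W+e$ we have $a-z\ge\delta(a-W)$. By dominated convergence, $f'(z)\to\theta-\theta_*$ uniformly on this interval. As $f$ is concave and $\delta$ is arbitrary, $\sup f=\mathfrak h+(\theta-\theta_*+o(1))e$. Therefore
\[
m(y')=L\mathfrak h+(\theta-\theta_*+o(1))\,d\,(y'd/D)^{1/\beta}+O(1).
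\]
For $k=\lceil L\mathfrak h+xd\rceil$, the substitution $y'=v/d$ gives
\[
\Lambda_y(k)\to\int_0^\infty\bigl(x-(\theta-\theta_*)(v/D)^{1/\beta}\bigr)_+dv=\frac{D\,x_+^{\beta+1}}{(\beta+1)(\theta-\theta_*)^\beta}.
\]
Finally, $m(y)-k\gg d\gg\sqrt L$, so $S_y(k)\to1$ by \eqref{eq:lower}.

\emph{Part 2.} Define $f$ as above with $\nu'=\nu$. Then $f(W)=\mathfrak h$ and $f'(W-)=0$. For $3<\beta<4$, \eqref{eq:cusp} and the beta integral give
\[
-f''(z)=\int\frac{2a(2a+z)}{(a-z)^4}\,\nu(da)\sim DW^2\,\Gamma(\beta+1)\Gamma(4-\beta)\,(W-z)^{\beta-4},\qquad z\uparrow W.
\]
Integrating twice, we obtain \eqref{eq:psi} for $u<0$ with
\[
\psi(u)=DW^\beta\,\Gamma(\beta+1)\Gamma(2-\beta)(-u)^{\beta-2}.
\]
By the reflection formula, this is the derivative of the stated $\Phi$. We have $\psi'(-\infty)=-\infty$, so $s=0$ is allowed. Since $\Phi$ is not a quadratic polynomial, $\mu\ne0$, and the last assertion follows from Lemma~\ref{lem:F}.
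\end{proof}

\subsection{Fluctuations in a traffic jam}

\begin{proof}[Proof of Theorem~\ref{thm:jam}]
Here $\rho=\rho^-+M\delta_{\xi_+}$, so
\[
h(z)=h^-(z)-\frac{M\xi_+z}{(\xi_+-z)^2}.
\]
In a fixed neighborhood of $[0,\xi_+]$ we have $-(h^-)''\asymp L$ and $(h^-)'''=O(L)$. Moreover,
\[
\gamma^-(\xi_+)=\xi_+L(\theta_L-\theta_{\mathrm{cr}})+O(1)\ge-CL^{2/3}.
\]

\emph{Part 1.} For fixed $z<\xi_+$ we have $h'(z)>0$ for large $L$, while $h'(\xi_+-)=-\infty$. So $h$ has an interior maximizer $w$, and $g=\xi_+/w-1\to0$. We have $\kappa(w)\asymp L+M/g^4\to\infty$. It remains to show that $\kappa(w)g^3\to\infty$.

If this fails, then along a subsequence $g\le CL^{-1/3}$ and $M\le Cg$. In particular $ML^{1/3}\le C$. The equation $h'(w)=0$ and the concavity of $h^-$ give $\gamma^-(\xi_+)\le CM/g^3$. Hence $M^2\gamma^-(\xi_+)\le CM^3/g^3\le C$. Together with $\gamma^-(\xi_+)\ge-CL^{2/3}$, these bounds show that $M\sigma_L$ is bounded, a contradiction.

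\emph{Part 2.} Taylor's formula for $h^-$ at $\xi_+$ gives \eqref{eq:psi} for $u<0$, with $\psi(u)=\kappa_*u^2-\gamma_*u+\delta/u^2$.

\emph{Part 3.} We may assume that $M\sigma_L\le1$. Apply Proposition~\ref{prop:pois} with $y=M$, so that $\rho_y=\rho^-$. It suffices to show that for $y'<M$
\[
|m(y')-h^-(\xi_+)|\le C\sigma_L,\qquad\sigma(y')\le C\sigma_L.
\]
Put $z_1=\xi_+/(1+1/\sigma_L)$. The bounds on $h^-$ above give
\[
h^-(\xi_+)-C\sigma_L\le h(z_1)\le m(y')\le\sup_{z<\xi_+}h^-(z)\le h^-(\xi_+)+CL^{1/3}.
\]
Let $r$ be the point \eqref{eq:r} for $\rho_{y'}$. If $r\le z_1$, then $\sigma(y')\le\omega(z_1)\le C\sigma_L$, because $\kappa(z_1)\le C(L+M\sigma_L^4)$. If $r>z_1$, then $4\sigma(y')^2\le\gamma^-(r)\le|\gamma^-(\xi_+)|+CL/\sigma_L\le C\sigma_L^2$.
\end{proof}

For fixed $\theta>\theta_{\mathrm{cr}}$ we have $\sup h^--h^-(\xi_+)\ge cL$. By \eqref{eq:lower}, $\mathcal H(t,\chi_0)$ then exceeds $h^-(\xi_+)$ by an amount of order $L$ with high probability. So part 3 gives the first two of the four regimes listed after the theorem, and parts 2 and 1 give the others.

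\appendix
\section{Properties of the limiting determinants}\label{app}

\begin{lemma}\label{lem:F}
The function $F_{\mu,s}(x)$ is jointly continuous in $(\mu,s,x)$ and takes values in $[0,1]$. It is nonincreasing and log-concave in $x$. It satisfies $F_{\mu,s}(x)\ge1-Ce^{cx}$, with constants depending only on upper bounds for $s$, $1/s$, and the mass of $\mu$. If $\mu\ne0$, then $F_{\mu,s}(+\infty)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:sign}, $\Re\Phi_\mu\le0$ for $\arg u=\pm\frac\pi5$, and $\Re\Phi_\mu\ge0$ for $\frac\pi2\le|\arg u|\le\frac{2\pi}3$. So the integrand in \eqref{eq:KPhi} has Gaussian decay, and continuity follows by dominated convergence.

Every pair $(\mu,s)$ arises as a limit in Proposition~\ref{prop:steep}. To see this, take $r=1$ and approximate $\mu$ by measures with compact support in $[1,\infty)$. Define $\rho$ by inverting \eqref{eq:mu} and adding $\q_2$, and choose $t$ so that $\gamma(1)=s\sigma^2$. All assertions except the last now follow from Propositions~\ref{prop:steep} and \ref{prop:lc}.

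By log-concavity, it remains to show that $F=F_{\mu,s}$ is not identically $1$ when $\mu\ne0$. Put $\Psi(u)=\Phi_\mu(u)-su^2/2$ and
\[
U(x)=\frac1{2\pi\iu}\int e^{\Psi(u)+xu}du,\qquad V(x)=\frac1{2\pi\iu}\int e^{-\Psi(v)-xv}dv,
\]
with the contours of \eqref{eq:KPhi}. These functions are entire. They and their derivatives are $O(e^{c\Re x})$ as $\Re x\to-\infty$ in horizontal strips.

\emph{Step 1: neither $U$ nor $V$ vanishes identically.} The $v$ contour can be moved to the imaginary axis, so $V$ is the Fourier transform of a nonzero integrable function. If $\mu$ is concentrated at $\infty$, then $U$ is an Airy function times an exponential.

Otherwise let $\alpha_0=\min\operatorname{supp}\mu<\infty$, and suppose that $U\equiv0$. Taking the Laplace transform on $(-\infty,0)$, we see that $\int e^{\Psi(u)}(u-\zeta)^{-1}du$ vanishes for $\Re\zeta<0$. It then vanishes for all $\zeta$ to the left of the contour. By the jump formula for Cauchy integrals, $e^\Psi$ continues analytically to the whole region on the right. The continuation does not vanish at $\alpha_0$, because $\Phi_\mu\ge0$ on $(0,\alpha_0)$. So $\Phi_\mu$ is analytic at $\alpha_0$. By Stieltjes inversion, $\mu$ has no mass near $\alpha_0$, a contradiction.

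\emph{Step 2.} We use the resolvent computation of Tracy and Widom \cite{TW}. We have $F(x)=\det(1-K_x)$ on $L^2(0,\infty)$, where
\[
K_x(\lambda,\lambda')=\int_0^\infty V(x-\lambda-\tau)\,U(x-\lambda'-\tau)\,d\tau .
\]
Thus $\partial_xK_x=V_x\otimes U_x$, where $V_x(\lambda)=V(x-\lambda)$ and $U_x(\lambda)=U(x-\lambda)$. Choose $x_0$ so that, for $\Re x\le-x_0$ and $|\operatorname{Im}x|\le1$, both $K_x$ and its transpose have norm at most $\frac13$ on $L^\infty$. For real $x<-x_0$, the derivative of $\log F$ with respect to the endpoint is $-R_x(0,0)$, where $R_x=(1-K_x)^{-1}K_x$. Also $\partial_xR_x=(1-K_x)^{-1}(\partial_xK_x)(1-K_x)^{-1}$. Hence
\[
(\log F)''(x)=-P(x)Q(x),\qquad P(x)=\bigl((1-K_x^{\mathsf t})^{-1}U_x\bigr)(0),\quad Q(x)=\bigl((1-K_x)^{-1}V_x\bigr)(0).
\]

The functions $P$ and $Q$ are analytic on $(-\infty,-x_0)$. If $F\equiv1$, one of them vanishes identically. Suppose that $P\equiv0$. The Neumann series gives $|U(x)|\le\frac12\sup_{x'\le x}|U(x')|$ for all $x<-x_0$. So $U$ vanishes on a half-line, and therefore everywhere. In the same way $Q\equiv0$ forces $V\equiv0$. Both conclusions contradict Step 1.
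\end{proof}

\begin{thebibliography}{KPS19}
\bibitem[BBP05]{BBP} J. Baik, G. Ben Arous, and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005), 1643--1697.
\bibitem[BKM24]{BKM} J. Baslingker, M. Krishnapur, and M. Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116.
\bibitem[BP08]{BPe} A. Borodin and S. P\'ech\'e. Airy kernel with two sets of parameters in directed percolation and random matrix theory. \emph{J. Stat. Phys.} 132 (2008), 275--290.
\bibitem[BP18]{BP} A. Borodin and L. Petrov. Inhomogeneous exponential jump model. \emph{Probab. Theory Related Fields} 172 (2018), 323--385.
\bibitem[DP21]{DP} A. E. Derbyshev and A. M. Povolotsky. Nonstationary generalized TASEP in KPZ and jamming regimes. \emph{J. Stat. Phys.} 185 (2021). arXiv:2012.00814.
\bibitem[GTW02]{GTW} J. Gravner, C. A. Tracy, and H. Widom. Fluctuations in the composite regime of a disordered growth model. \emph{Comm. Math. Phys.} 229 (2002), 433--458.
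\bibitem[KPS19]{KPS} A. Knizel, L. Petrov, and A. Saenz. Generalizations of TASEP in discrete and continuous inhomogeneous space. \emph{Comm. Math. Phys.} 372 (2019), 797--864. arXiv:1808.09855.
\bibitem[LS16]{LS} J. O. Lee and K. Schnelli. Extremal eigenvalues and eigenvectors of deformed Wigner matrices. \emph{Probab. Theory Related Fields} 164 (2016), 165--241.
\bibitem[MR21]{MR} K. Matetski and D. Remenik. TASEP and generalizations: method for exact solution. arXiv:2107.07984.
\bibitem[OP17]{OP} D. Orr and L. Petrov. Stochastic higher spin six vertex model and $q$-TASEPs. \emph{Adv. Math.} 317 (2017), 473--525.
\bibitem[TW94]{TW} C. A. Tracy and H. Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994), 151--174.
\bibitem[War97]{War1} J. Warren. Branching processes, the Ray--Knight theorem, and sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es} 31 (1997), 1--15.
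\bibitem[War02]{War2} J. Warren. The noise made by a Poisson snake. \emph{Electron. J. Probab.} 7 (2002), no. 21.
\end{thebibliography}

\end{document}
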